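\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem,booktabs,float}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\X}{\mathcal X}
\newcommand{\AT}{\mathcal A_T}
\newcommand{\Rset}{\mathcal R(T)}
\newcommand{\CT}{\mathfrak C_T}
\newcommand{\DK}{\mathfrak D}
\newcommand{\NK}{\mathfrak N}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\Tcl}{T_{\mathrm{cl}}}
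\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[Critical times of point sources on the line]{Point sources for the 1D wave equation at arbitrary times: characteristic polygons, critical times and a sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Rset$ be the set of states reached at time $T$, from rest and with $L^2$ controls, by
\[
w_{tt}-w_{xx}=\sum_{j=1}^Mq_j(t)\delta_{z_j},\qquad x\in\R,\qquad 0=z_1<\dots<z_M=d,\quad M\ge3.
\]
Ammari and Sini classified $\Rset$ for $M=3$ and for $T\ge2d$. We treat all $M$ and all $T$. Each inner source has a critical time $\tau_j$, the infimum of the durations of the closed characteristic polygons that end at it. We prove the following.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
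\item $\tau_2+\dots+\tau_{M-1}=2(d-g)$, where $g$ is the greatest common divisor of the $z_j$, and $g=0$ if they are incommensurable.
\item The long-time Fourier description of $\Rset$, with its cost estimates, holds for $T>\max\tau_j$ and fails for $T<\max\tau_j$. At equality it holds exactly when the relevant infima are attained. This sharp time lies between the largest gap and four times that gap.
\item Controls are unique for $T<\min\tau_j$ and non-unique for $T>\min\tau_j$. If $g=0$, the range is closed exactly before one of the $\tau_j$, which is the smallest one when the gaps are rationally independent.
\item At every time, reachability and the control cost are determined by sums of the state along trees and by at most $M-1$ small-divisor series.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical setting}
Fix $M\ge3$ and $0=z_1<\dots<z_M=d$, with gaps $\ell_j=z_{j+1}-z_j$. The sources $1<j<M$ are called \emph{inner}. For $q\in L^2(0,T)^M$, extended by zero, let $w$ solve
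\begin{equation}\label{eq:main}
w_{tt}-w_{xx}=\sum_{j=1}^Mq_j(t)\delta_{z_j}\quad\text{in }(0,\infty)\times\R,\qquad w(0)=w_t(0)=0.
\end{equation}
This is the model of \cite{AS} after a rescaling of time and of the controls. For wave speed $c$, read $cT$ in place of $T$.

Write $S_Tq=(w(T),w_t(T))$, and let $\Rset$ be the range of $S_T$ in $\X=\dot H^1(\R)\times L^2(\R)$. A state $U=(u_0,u_1)$ has Riemann invariants $R,L=\frac12(u_1\mp u_0')$. Reachable states lie in the closed subspace
\[
\AT=\Big\{U\in\X:\ \supp R\subset[0,d+T],\ \ \supp L\subset[-T,d],\ \ \int R=\int L\Big\}.
\]
The cost of $U\in\Rset$ is $\CT(U)=\min\{\norm q:S_Tq=U\}$. The periodised defect $\Pi_U$ is the $2d$-periodisation of $y\mapsto R(y)-L(-y)$, a function on $\T_d=\R/2d\Z$.

For a list $\bg=(\gamma_0,\dots,\gamma_p)$ of positive numbers and $P\in L^2(\R/\gamma_0\Z)$, put
\begin{equation}\label{eq:D}
\DK_{\bg}(P)^2=\gamma_0\sum_{n\in\Z}\frac{|\widehat P_n|^2}{4\sum_{i=1}^p\sin^2(\pi n\gamma_i/\gamma_0)},
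\end{equation}
with $0/0=0$ and $a/0=\infty$ for $a>0$. By Parseval's identity and Cauchy--Schwarz,
\begin{equation}\label{eq:Dmin}
\DK_{\bg}(P)^2=\inf\Big\{\sum_{i=1}^p\norm{f_i}^2:\ P=\sum_{i=1}^p\big(f_i(\cdot-\gamma_i)-f_i\big)\Big\},
\end{equation}
and a finite infimum is attained. We write $\DK$ when $\bg=(2d,2z_2,\dots,2z_{M-1})$.

Finally, let $\Gamma=\sum_j2z_j\Z$ and let $r$ be its rank. If $r=1$, define $g>0$ by $\Gamma=2g\Z$. Otherwise $\Gamma$ is dense and we set $g=0$. Constants may depend on $T$ and on the positions, but never on the state.

\subsection{Background}
Ammari and Sini \cite[Theorem~1.1]{AS} reduce reachability to a cohomological equation on $\T_d$ whose $M-2$ unknowns are supported in arcs of length $T$. They solve it for $M=3$ \cite[Theorem~5.1]{AS}. They also solve it for $T\ge2d$, when the support constraint disappears, and obtain the \emph{Fourier criterion}
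\begin{equation}\tag{$\mathrm F_T$}\label{eq:F}
\Rset=\{U\in\AT:\DK(\Pi_U)<\infty\},
\end{equation}
together with $\CT(U)\asymp\norm U_\X+\DK(\Pi_U)$ \cite[Theorems~6.1 and~6.2]{AS}. For $M\ge4$ and $\min\ell_j<T<2d$, their work does not classify closedness, density or uniqueness, and does not decide whether $2d$ is the right threshold. These are the questions addressed here.

Irrational rotations also govern the controllability of two-dimensional difference equations with two delays \cite{CMS}. For more delays, frequency criteria and an upper bound for the minimal time are given in \cite{CFMS}. For commensurable positions, our critical times play the part of the minimal indices of a polynomial matrix, and the sum rule is a form of the classical formula for the sum of those indices \cite{Forney}. The point here is that indices and a sum rule exist without commensurability.

Our tools come from the theory of systems of isometries \cite{Levitt,GLP,Gaboriau}. Lemma~\ref{lem:count} is the counting formula for independent generators from \cite{GLP}, and Lemmas~\ref{lem:finite} and~\ref{lem:saturation} are forms of Imanishi's theorem \cite{Imanishi,GLP}. The division into homogeneous and tree-like pieces in Section~\ref{sec:char} is modelled on \cite{GLP,Gaboriau}. The way the measure of the orbit space varies with the domains of the generators is studied in \cite{Levitt,Gusmao}, and \eqref{eq:kappa} is a statement of that kind. Its proof adapts the comparison of free and wired minimal spanning forests \cite{LPS}. Lemma~\ref{lem:invariant} follows Katok's bound on invariant measures \cite{Katok}. We prove all these facts in the form needed. Our polygons are the closed paths of ridge-function approximation \cite{Ismailov}, and comparable thresholds occur in percolation by rotations \cite{Meester} and for discrete planes \cite{BJJP}.

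\subsection{Main results}
The \emph{characteristic graph} $\G$ has vertex set $\R\times\{+,-\}$. The vertex $(x,\pm)$, of \emph{coordinate} $x$, stands for the line $t\mp z=x$ in space-time. Each point $(z_j,t)$ is an edge $e=(j,t)$, of \emph{type} $j$ and \emph{height} $t$, joining the two characteristics through it:
\[
e^+=(t-z_j,+),\qquad e^-=(t+z_j,-).
\]
Edges are ordered by height, and then by type; we write $\prec$ for this order.

A cycle of $\G$ is a closed polygon with characteristic sides and corners on the sources, and we call it a \emph{polygon}. Its \emph{duration} is the difference of its extreme heights. It \emph{ends at} $j$ if its greatest edge has type $j$. Define
\begin{equation}\label{eq:tau}
\tau_j=\inf\{\text{durations of the polygons that end at }j\}.
\end{equation}
We shall see that $\tau_1=\tau_M=\infty$. The numbers $\tau_2,\dots,\tau_{M-1}$ are the \emph{critical times}, and $\tau_{\min},\tau_{\max}$ are the least and the greatest of them.

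\begin{theorem}[Classification]\label{thm:class}
The following hold for every configuration.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=3pt]
\item \emph{Sum rule.} We have $\max(\ell_{j-1},\ell_j)\le\tau_j\le2(\ell_{j-1}+\ell_j)$ for inner $j$, and
\begin{equation}\label{eq:sum}
\tau_2+\dots+\tau_{M-1}=2(d-g).
\end{equation}
\item \emph{Sharp time.} The criterion \eqref{eq:F} holds if and only if, for every inner $j$, some polygon of duration at most $T$ ends at $j$. In that case $\CT(U)\asymp\norm U_\X+\DK(\Pi_U)$. In particular, \eqref{eq:F} holds for $T>\tau_{\max}$ and fails for $T<\tau_{\max}$.
\item \emph{Closedness.} If $g>0$, then $\Rset$ is always closed. If $g=0$, there is a critical time $\Tcl$ such that $\Rset$ is closed if and only if $T<\Tcl$. At most $M-1-r$ of the $\tau_j$ are smaller than $\Tcl$. Thus $\Tcl=\tau_{\min}$ when the gaps are linearly independent over $\Q$.
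\item \emph{Uniqueness.} For $T<\tau_{\min}$, $S_T$ is an isomorphism onto its closed range. Its kernel has dimension at most $M-2$ for $T=\tau_{\min}$, and infinite dimension for $T>\tau_{\min}$.
\item \emph{Density.} If $g>0$ or $T<\tau_{\max}$, the closure of $\Rset$ has infinite codimension in $\AT$. If $g=0$, the codimension is at most $M-2$ for $T=\tau_{\max}$, and zero for $T>\tau_{\max}$.
\end{enumerate}
\end{theorem}

Table~\ref{tab} displays the result for almost every configuration. By (i),
\begin{equation}\label{eq:bounds}
\max\Big\{\max_j\ell_j,\ \frac{2(d-g)}{M-2}\Big\}\le\tau_{\max}\le2\max_{1<j<M}(\ell_{j-1}+\ell_j).
\end{equation}
The sharp time is therefore comparable to the largest gap, and the time $2d$ is never optimal when $M\ge4$. For $g=0$, the constant $2/(M-2)$ in \eqref{eq:bounds} is best possible for each $M$ (Example~\ref{ex:pairs}). The cost--accuracy rates of \cite{AS} extend to all $T>\tau_{\max}$ (Corollary~\ref{cor:rates}).

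\begin{table}[H]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Time range & Reachable set & Controls\\
\midrule
$T<\tau_{\min}$ & Closed, of infinite codimension & Unique\\
$\tau_{\min}<T<\tau_{\max}$ & Not closed; closure of infinite codimension & Non-unique\\
$T>\tau_{\max}$ & Dense, not closed; given by \eqref{eq:F} & Non-unique\\
\bottomrule
\end{tabular}
\caption{Rationally independent gaps. Here $\tau_{\min}\le2d/(M-2)\le\tau_{\max}$.}
\label{tab}
\end{table}

The second theorem describes $\Rset$ at every time, critical times included. Let $G_T$ be the graph formed by the edges of height in $(0,T)$, on the vertex set
\[
V_T=\big((-d,T)\times\{+\}\big)\cup\big((0,T+d)\times\{-\}\big).
\]
The \emph{profile} of $U\in\AT$ is the function $h_U$ on $V_T$ given by
\[
h_U(x,+)=2R(T-x),\qquad h_U(x,-)=-2L(x-T).
\]
For a map $\pi$ that is a translation on each of finitely many intervals, $\pi_*h(y)$ denotes the sum of $h$ over $\pi^{-1}(y)$.

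\begin{theorem}[Characterisation of $\Rset$]\label{thm:char}
Let $T>0$. Up to null sets, $V_T$ has a partition
\[
V_T=Y_0\cup Y_\infty\cup Z_1\cup\dots\cup Z_m,\qquad 0\le m\le M-1,
\]
into finite unions of intervals, each a union of components of $G_T$. The components in $Y_0$ have bounded size, and $Y_\infty$ is null unless $T$ is a critical time. For each $k$ there are a list $\bg^k$ in $\Gamma$, generating a dense subgroup of $\R$, and a piecewise translation $\pi_k:Z_k\to\R/\gamma^k_0\Z$, such that $U\in\AT$ is reachable if and only if
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $h_U$ has zero sum on almost every component in $Y_0$;
\item $\DK_{\bg^k}(\pi_{k*}h_U)<\infty$ for $1\le k\le m$;
\item $\NK(h_U)<\infty$, where $\NK$ is defined in \eqref{eq:N} by sums along an explicit forest in $Y_\infty$.
\end{enumerate}
For reachable $U$,
\[
\CT(U)\asymp\norm U_\X+\sum_{k=1}^m\DK_{\bg^k}(\pi_{k*}h_U)+\NK(h_U).
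\]
\end{theorem}

We do not obtain a closed formula for the $\tau_j$, or for the data $Z_k,\bg^k,\pi_k$, in a general configuration. The $\tau_j$ can be computed with a certified error (Proposition~\ref{prop:compute}), and Section~\ref{sec:examples} evaluates them for several families. Uniqueness at $T=\tau_{\min}$ and density at $T=\tau_{\max}$ are determined only up to the finite defects stated above. In each case both outcomes occur (Example~\ref{ex:ends}).

\subsection*{Outline}
Section~\ref{sec:graph} interprets controls as flows on $G_T$. Section~\ref{sec:critical} proves the sum rule, and Section~\ref{sec:sharp} finds the sharp time for \eqref{eq:F}. Theorem~\ref{thm:char} is proved in Section~\ref{sec:char}. Section~\ref{sec:closed} completes the proof of Theorem~\ref{thm:class}, and Section~\ref{sec:examples} contains the examples.

\section{The characteristic graph}\label{sec:graph}

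\subsection{Controls as flows}
Vertices and edges carry Lebesgue measure, written $|\cdot|$. A control is an $L^2$ function on the edges of $G_T$, which we regard as a flow from $e^-$ to $e^+$. By d'Alembert's formula \cite[(2.2)]{AS},
\[
R(x)=\tfrac12\sum_jq_j(T-x+z_j),\qquad L(x)=\tfrac12\sum_jq_j(T+x-z_j).
\]
Hence the profile of $S_Tq$ is the divergence
\[
\partial q(v)=\sum_{e^+=v}q(e)-\sum_{e^-=v}q(e).
\]
The map $U\mapsto h_U$ is a multiple of an isometry from $\AT$ onto the mean-zero functions in $L^2(V_T)$. It therefore suffices to study $\partial$. Its adjoint is $\nabla\phi(e)=\phi(e^+)-\phi(e^-)$, and functions in $\ker\nabla$ are called \emph{invariant}.

A subgraph $H\subset G_T$ is a measurable set of edges, with vertex set $V_T$. We write $H(v)$ for the component of $v$ and $\#H(v)$ for its number of vertices. Put
\[
X_T=\{v\in V_T:\#G_T(v)=\infty\}.
\]
Let $\Sigma$ be the finite set of endpoints of the edges of height $0$ or $T$. It contains the four boundary points of $V_T$.

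Adding a real number to all coordinates and heights is an automorphism of $\G$ that preserves types and $\prec$. Up to these translations there are finitely many paths of a given length. Consequently the components meeting a null set form a null set, and:
\begin{equation}\label{eq:separation}
\begin{minipage}{0.85\textwidth}
for each $N$ there is $\eta_N>0$ such that two edges on a path of length at most $N$ have heights that are equal or differ by at least $\eta_N$.
\end{minipage}
\end{equation}

We often use the following construction, called \emph{routing}. Suppose that a mass $f(v)$ has to be moved from each vertex $v$ along a path of $H$ of length at most $N$. Choose the first admissible shape of path in a fixed finite list. On each of the resulting pieces the flow is a finite sum of translates of $\pm f$, so its norm is at most $C_N\norm f$. Routing has two immediate consequences.
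\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item If the endpoints of almost every edge of $H'$ are joined in $H$ by a path of bounded length, then each flow $q'$ on $H'$ can be replaced by a flow $q$ on $H$ with $\partial q=\partial q'$ and $\norm q\le C\norm{q'}$.
\item On a union of components of bounded size, $h\in L^2$ is a divergence if and only if it has zero sum on almost every component. The flow can then be chosen with norm at most $C\norm h$.
\end{enumerate}

\begin{lemma}\label{lem:outer}
The edges of $G_T$ of types $1$ and $M$ form a graph whose components are the classes of vertices of $V_T$ with congruent coordinates modulo $2d$.
\end{lemma}

\begin{proof}
In $\G$, these edges arrange each class into the path
\[
\dots,\ (x,-),\ (x,+),\ (x+2d,-),\ (x+2d,+),\ \dots,
\]
along which the heights increase in steps of $d$. A vertex lying between edges of heights $s$ and $s+d$ belongs to $V_T$ exactly when $-d<s<T$. Such vertices are consecutive, and the edges between them have heights in $(0,T)$.
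\end{proof}

\subsection{Finite and infinite components}
With $1/\infty=0$, define
\[
\kappa(H)=\int_{V_T}\frac{\dd v}{\#H(v)}.
\]
This is the measure of a set containing one vertex of each finite component. Let $B_n\subset\Gamma$ be a box of side $n$ with respect to a fixed $\Z$-basis.

\begin{lemma}\label{lem:count}
If $H\subset G_T$ is a forest, then $|H|=|V_T|-\kappa(H)$. If in addition $H$ has no vertex of degree one, then almost every component is a single vertex or a bi-infinite path.
\end{lemma}

\begin{proof}
For $x\in\R$, let $H_x$ be the finite forest induced on the vertices with coordinate in $x+B_n$. Its number of edges is its number of vertices minus $\sum_v1/\#H_x(v)$. Integrate in $x$ and divide by $\#B_n$. Writing $H^j$ for the edges of type $j$ and $x_v$ for the coordinate of $v$, we get
\begin{equation}\label{eq:box}
\sum_j\frac{\#(B_n\cap(B_n-2z_j))}{\#B_n}\,|H^j|
=|V_T|-\frac1{\#B_n}\sum_{\gamma\in B_n}\int_{V_T}\frac{\dd v}{\#H_{x_v-\gamma}(v)}.
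\end{equation}
The ratios on the left are $1-O(1/n)$. Fix $N$. For a proportion of $\gamma\in B_n$ tending to one, $H_{x_v-\gamma}$ contains the $H$-ball of radius $N$ about $v$. The integrand is then within $1/N$ of $1/\#H(v)$. Letting $n\to\infty$ and then $N\to\infty$ proves the formula.

Isolated vertices contribute $1$ to the integrand of $\kappa(H)$. Thus $\frac12\int\deg=|H|\le|\{\deg>0\}|$. If no degree equals one, almost every positive degree equals two.
\end{proof}

\begin{lemma}\label{lem:finite}
Outside a null set, the finite components of $G_T$ have bounded size, and $X_T$ is a finite union of intervals. If $|X_T|=0$, then all components have bounded size.
\end{lemma}

\begin{proof}
Discard the countably many components that meet $\Sigma$. Let $C$ be a remaining finite component, and let $s^*>0$ be the first $s>0$ for which $C+s$ contains a vertex $v\in\Sigma$. For $0\le s<s^*$, no edge at a vertex of $C+s$ has height $0$ or $T$, so $C+s$ is a component. Hence, for all small $\eta>0$, the component of $v-\eta$ is a translate of $C$.

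As $\Sigma$ is finite, there are finitely many such $C$ up to translation. For each of them, the set of $s$ for which $C+s$ is a component is defined by finitely many inequalities. This proves the first assertion. The second follows because a finite connected subgraph of $G_T$ stays in $G_T$ under small translations.
\end{proof}

\begin{lemma}\label{lem:saturation}
Let $I$ be an open interval contained in $X_T$ up to a null set, and let $O$ be the union of the components of $G_T$ that meet $I$. Then $O$ is a finite union of open intervals, and its vertices are at bounded graph distance from $I$.
\end{lemma}

\begin{proof}
The set $O$ is open. Call one of its maximal intervals special if it contains $I$ or if its closure meets $\Sigma$. There are finitely many special intervals. If $J$ is not special, an edge type present at one point of $J$ is present on a neighbourhood of $\overline J$, and so translates $J$ onto another maximal interval of $O$. Following a path from $J$ to $I$, we find that $J$ has the length of a special interval. Since $O$ is bounded, it has finitely many maximal intervals.

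Let $v\in\overline O$ satisfy $v+\eta\in O$ for all small $\eta>0$. Consider the component $C$ of $v$ for the edges of height in $[0,T)$. If $C$ were finite, $C+\eta$ would be a finite component of $G_T$ for all small $\eta>0$. This is impossible, since almost all of $O$ lies in $X_T$. So $C$ is infinite. It is contained in $\overline O$, and $\overline O\setminus O$ is finite, so $C$ meets $O$ and hence $I$. Translating a path from $v$ to $I$, we see that the points just to the right of $v$ are at bounded distance from $I$. The edges of height in $(0,T]$ give the same conclusion on the left. Compactness of $\overline O$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:invariant}
The invariant functions in $L^2(V_T)$ that vanish outside $X_T$ form a space of dimension at most $M-1$.
\end{lemma}

\begin{proof}
Let $\phi$ be such a function, which we may take real. Let $\Phi$ be a primitive of $\phi$ on each of the two intervals of $V_T$. Then $\nabla\Phi(j,t)$ is a constant $c_j$ for $0<t<T$, and the constants of integration can be chosen so that $c_1=0$. It suffices to show that $\phi=0$ when $c_2=\dots=c_M=0$.

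In that case $\Phi$ is constant on every component. For Borel sets $E\subset\R$, the area formula gives
\[
\int_{\Phi^{-1}(E)}|\phi|=\int_E\#\Phi^{-1}(y)\dd y.
\]
Taking $E=\R$ shows that the values with an infinite fibre form a null set. Taking for $E$ a null set containing these values, we have $X_T\subset\Phi^{-1}(E)$, and so $\phi=0$ almost everywhere on $X_T$.
\end{proof}

\section{The critical times}\label{sec:critical}

\subsection{The sum rule}
The other edges at $(j,t)^+$ are the edges $(i,t+z_i-z_j)$, and those at $(j,t)^-$ are the edges $(i,t-z_i+z_j)$. If $(j,t)$ is the greatest edge of a polygon, its two neighbours therefore have types $i<j$ and $i'>j$. This gives $\tau_1=\tau_M=\infty$ and $\tau_j\ge\max(\ell_{j-1},\ell_j)$. With $a=\ell_{j-1}$ and $b=\ell_j$, the edges
\begin{equation}\label{eq:hexagon}
(j,0),\ (j-1,a),\ (j+1,2a+b),\ (j,2a+2b),\ (j-1,a+2b),\ (j+1,b)
\end{equation}
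form a hexagon that ends at $j$. Hence $\tau_j\le2(a+b)$.

By translation invariance, $(j,t)$ is the greatest edge of some polygon with positive heights if and only if $t>\tau_j$. Therefore
\[
F_T=\{(j,t):0<t<T,\ t\le\tau_j\}
\]
is a forest, and it contains a spanning tree of each finite component of $G_T$. For an edge $e$, let $G^{\prec e}$ be the graph of the edges $e'\prec e$ of positive height.

\begin{proposition}\label{prop:kappa}
For every $T>0$,
\begin{equation}\label{eq:kappa}
\kappa(G_T)=2d-\sum_{j=2}^{M-1}\min(T,\tau_j).
\end{equation}
Moreover, if $1\le j\le M$ and $T<\tau_j$, there is $N$ such that every edge $e$ of $G_T$ of type $j$ has an endpoint whose component in $G^{\prec e}$ has at most $N$ vertices.
\end{proposition}

\begin{proof}
Let $W_T$ be the set of edges $e\in G_T$ having an endpoint whose component in $G^{\prec e}$ is finite and does not contain the other endpoint. Then $W_T\subset F_T\subset G_T$.

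Every finite component $C$ of $W_T$ has the same vertices as a component of $G_T$. Otherwise the least edge of $G_T$ that leaves $C$ would belong to $W_T$. Thus $\#W_T(v)=\#F_T(v)=\#G_T(v)$ for all $v$. Lemma~\ref{lem:count}, applied to both forests, gives
\[
|W_T|=|F_T|=|V_T|-\kappa(G_T).
\]
Since $|V_T|=2T+2d$ and $|F_T|=2T+\sum_{1<j<M}\min(T,\tau_j)$, this proves \eqref{eq:kappa}.

It also shows that $W_{T'}$ and $F_{T'}$ agree almost everywhere, for every $T'$. If $T<\tau_j$, we can therefore find $e_0=(j,t_0)$, with $t_0>T$, having an endpoint with a finite component in $G^{\prec e_0}$. For $e=(j,t)$ with $t<T$, translation by $t_0-t$ embeds $G^{\prec e}$ in $G^{\prec e_0}$. This gives the uniform bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}\textup{(i)}]
The bounds on $\tau_j$ were proved above. Take $T>2d\ge\tau_{\max}$. Each inner type then takes every height modulo $2d$. By Lemma~\ref{lem:outer}, the components of $G_T$ are the classes of vertices with congruent coordinates modulo $\Gamma$. If $g=0$, they are all infinite. If $g>0$, each meets $(0,2g]\times\{-\}$ exactly once. In both cases $\kappa(G_T)=2g$, and \eqref{eq:kappa} becomes \eqref{eq:sum}.
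\end{proof}

Combining \eqref{eq:sum} and \eqref{eq:kappa}, we obtain for all $T$
\begin{equation}\label{eq:kappa2}
\kappa(G_T)=2g+\sum_{j=2}^{M-1}(\tau_j-T)_+.
\end{equation}

\begin{proposition}\label{prop:compute}
If for each inner $j$ a polygon of duration $s_j$ ends at $j$, then
\[
0\le s_j-\tau_j\le s_2+\dots+s_{M-1}-2(d-g).
\]
If $s_j$ is the least such duration among the polygons whose coordinates lie in a translate of $B_n$, the right-hand side is $O(1/n)$.
\end{proposition}

\begin{proof}
The inequalities follow from $s_i\ge\tau_i$ and \eqref{eq:sum}. For the rate, take $T>2d$ and $n$ so large that the hexagons \eqref{eq:hexagon} are allowed. Let $H\subset G_T$ consist of the outer edges and the inner edges $(j,t)$ with $t<s_j$. Each $H_x$ is a forest, so \eqref{eq:box} holds. Its right-hand side is at most $|V_T|-\kappa(G_T)=|F_T|$. Thus $|H|\le|F_T|+O(1/n)$, as required.
\end{proof}

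\subsection{Removing high edges}
\begin{lemma}\label{lem:replace}
Let $s<T$, and let $\mathcal I$ be a set of types, at each of which a polygon of duration at most $s$ ends. The endpoints of every edge of $G_T$ are joined by a path of bounded length in $G_T$ that uses no edge $(j,t)$ with $j\in\mathcal I$ and $t>s$.
\end{lemma}

\begin{proof}
Fix one such polygon for each $j\in\mathcal I$. A forbidden edge is the greatest edge of a translate of that polygon, and the translate lies in $G_T$. Replace the edge by the rest of the polygon, and repeat. Each new edge is either lower by at least a fixed $\eta>0$, or has the same height and a smaller type. The recursion therefore has depth at most $M(1+T/\eta)$.
\end{proof}

\begin{lemma}\label{lem:ray}
Suppose that $T$ is not a critical time. If $T_0<T$ is close enough to $T$, every infinite component of $G_T$ contains an infinite component of $G_{T_0}$.
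\end{lemma}

\begin{proof}
Let $N$ be given by Proposition~\ref{prop:kappa} for all types with $\tau_j>T$. Choose $T_0$ with $T-T_0<\eta_{N+1}$, and such that a polygon of duration less than $T_0$ ends at each $j$ with $\tau_j<T$. By Lemma~\ref{lem:replace}, $G'=G_{T_0}\cup F_T$ has the same components as $G_T$. Call an edge of $G'$ high if its height is at least $T_0$. High edges have types with $\tau_j>T$.

An infinite component contains a simple infinite ray of $G'$. Suppose that the ray has a high edge $e_1$ beyond its first $M(N+1)$ steps. One endpoint of $e_1$ has at most $N$ vertices in its $G^{\prec e_1}$-component. Following the ray from $e_1$ through that endpoint, we meet an edge $e_2\succ e_1$ within $N$ steps. This edge is high. By \eqref{eq:separation} it has the same height as $e_1$, and hence a larger type. Repeating the argument gives $M+1$ edges of strictly increasing types, which is absurd. So a tail of the ray lies in $G_{T_0}$.
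\end{proof}

\section{The sharp time for the Fourier criterion}\label{sec:sharp}

For $h\in L^2(V_T)$, let $Ph(x)$ be the sum of $h$ over the vertices with coordinate congruent to $x$ modulo $2d$. Then $Ph_U(x)=2\Pi_U(T-x)$, so $\DK(Ph_U)=2\DK(\Pi_U)$. If $\tilde q_j$ is the $2d$-periodisation of $q_j$, then
\begin{equation}\label{eq:push}
P\partial q=\sum_{j=2}^{M-1}\big(\tilde q_j(\cdot+z_j)-\tilde q_j(\cdot-z_j)\big).
\end{equation}
This is the reduction of \cite{AS}. With \eqref{eq:Dmin} it gives, for every $T$,
\begin{equation}\label{eq:lower}
\norm{\partial q}+\DK(P\partial q)\le C\norm q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:class}\textup{(ii)}]
\emph{Sufficiency.} Assume that the polygons exist, and let $h\in L^2(V_T)$ satisfy $\DK(Ph)<\infty$. By \eqref{eq:Dmin} and \eqref{eq:push}, there are inner controls $q'$ on $(0,2d)$ with $P\partial q'=Ph$ and $\norm{q'}=\DK(Ph)$. Apply Lemma~\ref{lem:replace} in $G_{T+2d}$, with $s=T$ and all the inner types. By (R1), we obtain a flow with the same divergence as $q'$ whose inner components $q''$ are supported in $(0,T]$. Moreover $\norm{q''}\le C\DK(Ph)$.

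The outer components do not appear in \eqref{eq:push}, so $P(h-\partial q'')=0$. By Lemma~\ref{lem:outer} and (R2), $h-\partial q''$ is the divergence of outer controls on $(0,T)$. The total control has norm at most $C(\norm h+\DK(Ph))$. Together with \eqref{eq:lower}, this proves \eqref{eq:F} and the cost estimate.

\emph{Necessity: an observability inequality.} Assume \eqref{eq:F}. In view of \eqref{eq:hexagon}, we may suppose that $T<2d$. The functions $h$ with $\norm h+\DK(Ph)<\infty$ form a Banach space, and $\partial$ maps boundedly onto it. By the open mapping theorem, each such $h$ equals $\partial q$ with $\norm q\le C(\norm h+\DK(Ph))$.

Let $\phi\in L^2(\T_d)$ be real, and put $f_j(t)=\phi(t-z_j)-\phi(t+z_j)$ for inner $j$ and $t\in\T_d$. The set $((-d,0]\times\{+\})\cup((0,d]\times\{-\})$ contains one vertex of each class modulo $2d$. Choose $h$ supported there with
\[
Ph=\sum_j\big(f_j(\cdot+z_j)-f_j(\cdot-z_j)\big).
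\]
Then $h=\partial q$ with $\norm q\le C\norm f$. Lifting $\phi$ to $V_T$, we have $\norm f^2=\langle h,\phi\rangle=\langle q,\nabla\phi\rangle$, and $\nabla\phi$ vanishes on the outer edges. Hence
\begin{equation}\label{eq:obs}
\sum_j\int_0^{2d}|f_j|^2\dd t\le C\sum_j\int_0^T|f_j|^2\dd t.
\end{equation}

Fix an inner $i$. Let $\mathcal K$ be the graph on the coset $T-z_i+\Gamma$ in $\T_d$ in which the edge $(j,t)$, for inner $j$ and $t\in\T_d$, joins $t-z_j$ to $t+z_j$. It is a Cayley graph of the abelian group $\Gamma/2d\Z$. Let $\mathcal K_T$ be the subgraph of the edges with $t\in[0,T)$. For a finitely supported $\psi$ on $\mathcal K$, insert $\phi=\sum_y\psi(y)\ind_{(y,y+\eta)}$ in \eqref{eq:obs}. For small $\eta$ this yields
\begin{equation}\label{eq:discrete}
\sum_{e\in\mathcal K}|\nabla\psi(e)|^2\le C\sum_{e\in\mathcal K_T}|\nabla\psi(e)|^2.
\end{equation}

\emph{Necessity: $\mathcal K_T$ is connected.} Suppose not, and let $u$ be the indicator of one component. Let $K_n$ be the ball of radius $n$ in $\mathcal K$ about a fixed vertex. Let $b(n)$ count the edges within $K_n$ on which $\nabla u\ne0$. Then $b(n)\ge1$ for large $n$. If $u_n$ is the mean of $u$ on $K_n$, we have
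\[
\sum_{K_n}|u-u_n|\le\frac1{\#K_n}\sum_{y,y'\in K_n}|u(y)-u(y')|\le Cn\frac{\#K_{2n}}{\#K_n}\,b(3n)\le Cn\,b(3n).
\]
For the middle inequality, write each difference $y'-y$ as a fixed word of length at most $2n$ and telescope.

Take $\chi$ with $|\nabla\chi|\le1/n$, equal to $1$ on $K_n$ and to $0$ outside $K_{2n}$. Apply \eqref{eq:discrete} to $\psi=\chi(u-u_{3n})$. Since $\nabla u=0$ on $\mathcal K_T$,
\[
b(n)\le\frac C{n^2}\sum_{K_{3n}}|u-u_{3n}|^2\le\frac Cn\,b(9n).
\]
Iterating, we find that $b(9^k)$ grows faster than any exponential in $k$. This contradicts the polynomial growth of $\mathcal K$.

\emph{Necessity: the polygon.} There is thus a path in $\mathcal K_T$ from $T-z_i$ to $T+z_i$. Lift its edges to edges of $\G$ with heights in $[0,T)$. Their endpoints, and those of $(i,T)$, lie in $V_T$. By Lemma~\ref{lem:outer}, outer edges of $G_T$ link them into a path from $(i,T)^+$ to $(i,T)^-$. Extracting a simple path and adding $(i,T)$, we obtain a polygon of duration at most $T$ that ends at $i$.
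\end{proof}

For a mean-zero $\Pi\in L^2(\T_d)$, let $\mathcal J\Pi$ be the state with $R(x)=\Pi(x)$ and $L(x)=-\Pi(-x)$ on $(0,d)$, and with $R=L=0$ elsewhere. It belongs to $\AT$ for every $T$, and its periodised defect is $\Pi$.

\begin{corollary}\label{cor:rates}
Let $p=M-2$, and suppose that $\max_j\operatorname{dist}(nz_j/d,\Z)\ge b|n|^{-1/p}$ for some $b>0$ and all $n\ne0$. If \eqref{eq:F} holds, in particular if $T>\tau_{\max}$, then for $0<s<1/p$ and small $\varepsilon$,
\[
\sup_{\norm\Pi_{H^s}\le1,\ \widehat\Pi_0=0}\ \inf\big\{\norm q:\norm{S_Tq-\mathcal J\Pi}_\X\le\varepsilon\big\}\asymp\varepsilon^{-(1/p-s)/s}.
\]
\end{corollary}

\begin{proof}
For $T=2d$, and with another bounded right inverse of $U\mapsto\Pi_U$ in place of $\mathcal J$, this is \cite[Theorem~6.9]{AS}. Put $E(\Pi,\varepsilon)=\inf\{\DK(\Pi'):\norm{\Pi'-\Pi}\le\varepsilon\}$. At any time for which \eqref{eq:F} holds, and for any bounded right inverse, the infimum in the statement lies between $C^{-1}E(\Pi,C\varepsilon)$ and $C(1+E(\Pi,\varepsilon/C))$. The first bound is \eqref{eq:lower}, and the second is the cost estimate for the target $\mathcal J\Pi'$. The rate therefore depends on neither choice.
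\end{proof}

\section{Proof of the characterisation}\label{sec:char}

Fix $T$. Choose $T_0<T$ such that a polygon of duration less than $T_0$ ends at each $j$ with $\tau_j<T$. If $T$ is not critical, we also require the conclusion of Lemma~\ref{lem:ray}. We first cover $X_{T_0}$ by the sets $Z_k$, and then treat what remains.

\subsection{The pieces governed by rotations}
Suppose that $Z_1,\dots,Z_{k-1}$ have been constructed and do not cover $X_{T_0}$ up to a null set. By Lemma~\ref{lem:finite}, the remainder contains almost all of an open interval $J$ of length less than $T-T_0$. Let $J'$ and $I$ be the lower and upper open halves of $J$. Define $Z_k$ as the union of the components of $G_T$ that meet $I$. By Lemma~\ref{lem:saturation}, it is a finite union of intervals. The indicators of the $Z_k$ are linearly independent invariant functions, so by Lemma~\ref{lem:invariant} the construction stops after $m\le M-1$ steps.

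\begin{lemma}\label{lem:local}
There is a dense subgroup $\Lambda\subset\Gamma$ such that $y,y'\in I$ are joined in $G_T$ if and only if $y'-y\in\Lambda$. For each value of $y'-y$, the joining paths can be chosen of bounded length.
\end{lemma}

\begin{proof}
Some component of $G_{T_0}$ meets $J'$ in infinitely many points. Otherwise the lowest points in $J'$ of the infinite components would form a set $B$ of positive measure meeting each component at most once. This would give $\infty=\int_B\#G_{T_0}(v)\dd v\le|V_{T_0}|$.

Hence there are $x,x+\epsilon\in J'$, joined in $G_{T_0}$, with $\epsilon>0$ arbitrarily small. For $y\in I$ we have $0<y-x<T-T_0$. Translating the path by $y-x$ therefore joins $y$ to $y+\epsilon$ in $G_T$.

Let $D$ be the set of differences of points of $I$ that are joined in $G_T$, and let $\gamma\in D$. Translates of one path join $y$ to $y+\gamma$ for all $y$ in some open interval $I'\subset I\cap(I-\gamma)$. Choose $\epsilon<|I'|$ as above. Any $y\in I\cap(I-\gamma)$ can be moved into $I'$ by a bounded number of steps $\pm\epsilon$, while $y+\gamma$ makes the same steps inside $I$. Thus all pairs $y,y+\gamma\in I$ are joined, by paths of bounded length.

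If $\gamma,\gamma'\in D$ and $|\gamma+\gamma'|<|I|$, then $I$ contains three points $y$, $y+\gamma$, $y+\gamma+\gamma'$. So $\gamma+\gamma'\in D$. A finite sum of elements of $D=-D$ whose total lies in $(-|I|,|I|)$ can be reordered so that all its partial sums lie in that interval. Hence $D=\Lambda\cap(-|I|,|I|)$, where $\Lambda$ is the group generated by $D$. This group is dense because it contains arbitrarily small $\epsilon$.
\end{proof}

The group $\Lambda$ is finitely generated and dense, so it has generators $\bg=(\gamma_0,\dots,\gamma_p)$ in $(0,|I|/2)$. Identify $\R/\gamma_0\Z$ with a half-open interval $I_0\subset I$ of length $\gamma_0$. By Lemmas~\ref{lem:saturation} and~\ref{lem:local}, every $v\in Z_k$ is joined to $I_0$ by a path of bounded length. Let $\pi(v)\in I_0$ be the end of the first such path in a fixed finite list of shapes. Each shape is admissible on an interval, so $\pi$ is a piecewise translation. We set $\bg^k=\bg$ and $\pi_k=\pi$.

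\begin{lemma}\label{lem:Z}
A function $h\in L^2(Z_k)$ is a divergence if and only if $\DK_{\bg}(\pi_*h)<\infty$. The least norm of a flow with divergence $h$ is comparable to $\norm h+\DK_{\bg}(\pi_*h)$.
\end{lemma}

\begin{proof}
\emph{Necessity.} On the edges in $Z_k$, the difference $\pi(e^+)-\pi(e^-)$ takes finitely many values, all in $\Lambda$. Thus $\pi_*\partial q$ is a finite sum of terms $f(\cdot-\gamma)-f$ with $\gamma\in\Lambda$ and $\norm f\le C\norm q$. Each $\gamma$ is an integer combination of the $\gamma_i$, so
\[
|\sin(\pi n\gamma/\gamma_0)|\le C\sum_{i=1}^p|\sin(\pi n\gamma_i/\gamma_0)|.
\]
By \eqref{eq:D}, $\DK_{\bg}(\pi_*\partial q)\le C\norm q$.

\emph{Sufficiency.} Routing between $v$ and $\pi(v)$ shows that $h-\pi_*h$ is the divergence of a flow of norm at most $C\norm h$. Write $\pi_*h=\sum_i(f_i(\cdot-\gamma_i)-f_i)$ with the minimiser in \eqref{eq:Dmin}. The $i$th term moves the mass $f_i(y)$ from $y\in I_0$ to the representative of $y+\gamma_i$ in $I_0$. These displacements take finitely many values in $\Lambda$. By Lemma~\ref{lem:local} they can be routed, at a cost of at most $C\DK_{\bg}(\pi_*h)$.
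\end{proof}

\subsection{The pieces governed by trees}
Put $Y_0=V_T\setminus X_T$ and $Y_\infty=X_T\setminus\bigcup_kZ_k$. Up to null sets, both are finite unions of intervals. If $T$ is not critical, $Y_\infty$ is null by Lemma~\ref{lem:ray}.

In general, almost every component of $G_{T_0}$ in $Y_\infty$ is finite. These components have bounded size by Lemma~\ref{lem:finite}, and they are spanned by $F_T$. By Lemma~\ref{lem:replace}, every edge of $G_T$ can be replaced by a path of bounded length in $G_{T_0}\cup F_T$. Hence, on $Y_\infty$, almost every edge can be replaced by a path of bounded length in $F_T$. By (R1), it suffices to solve $\partial q=h$ there with flows on $F_T$, whose components in $Y_\infty$ are infinite trees.

If deleting an edge $e$ from such a tree cuts off a finite set $D_e$, put
\[
q^0(e)=\pm\sum_{v\in D_e}h(v)\qquad\text{when }e^\pm\in D_e.
\]
The other edges form the \emph{core}, on which we put $q^0=0$. The core has no vertex of degree one, so by Lemma~\ref{lem:count} it consists almost everywhere of bi-infinite paths. On its oriented edges, let $\Theta$ be the map that advances one step. It is a bijection and a countable union of translations, so it preserves measure. Let $\zeta(\vec e\,)$ be the value of $h-\partial q^0$ at the head of $\vec e$. Define
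\begin{equation}\label{eq:N}
\NK(h)=\norm{q^0}_{L^2}+\sup_{n\ge1}\Big\|\sum_{i=0}^{n-1}\zeta\circ\Theta^i\Big\|_{L^2},
\end{equation}
with $\NK=0$ if $Y_\infty$ is null.

\begin{lemma}\label{lem:Y}
A function $h\in L^2(Y_\infty)$ is a divergence if and only if $\NK(h)<\infty$. The least norm of a flow with divergence $h$ is comparable to $\NK(h)$.
\end{lemma}

\begin{proof}
If $q$ is a flow on $F_T$ with $\partial q=h$, summation over $D_e$ gives $q=q^0$ off the core. Conversely, let $v$ be a vertex off the core. Exactly one edge $e$ at $v$ has $v\in D_e$, and $D_e$ is the disjoint union of $\{v\}$ and the sets $D_{e'}$ for the other edges $e'$ at $v$. So $\partial q^0(v)=h(v)$.

It remains to find the flow on the core. This is a function $f$ of oriented edges, odd under the reversal $\iota$, that satisfies
\begin{equation}\label{eq:line}
f-f\circ\Theta=\zeta.
\end{equation}
If $f$ solves \eqref{eq:line}, so does $-f\circ\iota$, because $\iota\Theta\iota=\Theta^{-1}$ and $\vec e$ has the same head as $\iota\Theta\vec e$. By averaging, we may ignore the oddness requirement.

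We conclude with Browder's argument \cite{Browder}. For an $L^2$ solution, the sums $s_n$ in \eqref{eq:N} telescope, and $\norm{s_n}\le2\norm f$. Conversely, suppose that they are bounded, and put $f_N=N^{-1}\sum_{n=1}^Ns_n$. Then $f_N-f_N\circ\Theta=\zeta-N^{-1}s_N\circ\Theta\to\zeta$. A weak limit point of $f_N$ solves \eqref{eq:line} and has norm at most $\sup_n\norm{s_n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
No edge joins two different pieces, so the equation $\partial q=h_U$ splits. Use Lemma~\ref{lem:finite} and (R2) on $Y_0$, Lemma~\ref{lem:Z} on each $Z_k$, and Lemma~\ref{lem:Y} on $Y_\infty$.
\end{proof}

\section{Closedness, uniqueness and density}\label{sec:closed}

\subsection{The closedness threshold}
\begin{lemma}\label{lem:closed}
The set $\Rset$ is closed if and only if $|X_T|=0$. This condition is open in $T$.
\end{lemma}

\begin{proof}
If $|X_T|=0$, the range is closed by Lemma~\ref{lem:finite} and (R2). Suppose that $|X_T|>0$. By Dirichlet's theorem there are $\xi_n\to\infty$ with $e^{2i\xi_nz_j}\to1$ for all $j$. The functions $\phi_n(x,\pm)=\ind_{X_T}(x,\pm)e^{i\xi_nx}$ have a fixed positive norm, tend weakly to zero, and satisfy $\nabla\phi_n\to0$. Their projections on $\ker\nabla$ are supported in $X_T$, and so tend to zero in norm by Lemma~\ref{lem:invariant}. Thus $\nabla$ is not bounded below on $(\ker\nabla)^\perp$, and the range of $\partial$ is not closed.

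For openness, suppose that all components of $G_T$ have at most $N$ vertices. Let $N'=(M+1)N+1$ and $\epsilon<\eta_{N'}$. Suppose that $G_{T+\epsilon}$ contains a tree with $N'$ vertices. By \eqref{eq:separation}, its edges of height at least $T$ all have the same height, so there are at most $M$ of them. Deleting them leaves at most $M+1$ pieces of size at most $N$, a contradiction. Hence $X_{T+\epsilon}$ is empty. Since $X_T$ increases with $T$, openness follows.
\end{proof}

\begin{lemma}\label{lem:rank}
If $|X_T|=0$, then the number $n$ of indices with $\tau_j<T$ satisfies $n\le M-1-r$.
\end{lemma}

\begin{proof}
Let $\overline G$ be the graph on $\overline{V_T}$ formed by the edges of height in $[0,T]$. It lies in a translate of $G_{T+\epsilon}$, so its components are finite by Lemma~\ref{lem:closed}. Let $K^0$ be the finite graph formed by those that meet $\Sigma$. The other vertices fill finitely many open intervals, and the edges of each type translate such intervals onto one another. Let $K^1$ be the finite graph whose vertices are these intervals and whose edges are these translations. Write $b^0$ and $b^1$ for the numbers of components of $K^0$ and $K^1$.

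Send each interval to its lower endpoint. This identifies $K^1$ with $K^0$ deprived of the two vertices $(T,+)$, $(T+d,-)$ and of the $M$ edges of height $T$. Restore the two vertices, and then the edges in increasing order. An edge $(j,T)$ with $\tau_j<T$ closes a polygon, so it does not reduce the number of components. Therefore
\[
b^0\ge b^1+2-(M-n).
\]

Form a metric graph $\mathcal Q$ with one vertex for each component of $K^0$ and one edge for each component of $K^1$. Each edge has the common length of its intervals and is oriented upwards. The natural map $\overline{V_T}\to\mathcal Q$ is continuous and onto, preserves signed length, and identifies the endpoints of every edge of $\overline G$. In particular $\mathcal Q$ is connected, and $H_1(\mathcal Q;\Z)$ has rank $1-b^0+b^1\le M-1-n$.

Consider the segments from $(0,+)$ to $(-z_j,+)$ and from $(z_j,-)$ to $(0,-)$. Because of the edges $(j,0)$ and $(1,0)$, their images form a loop in $\mathcal Q$, of signed length $-2z_j$. So $\Gamma$ lies in the image of the signed-length homomorphism $H_1(\mathcal Q;\Z)\to\R$, and $r\le M-1-n$.
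\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}\textup{(iii)}]
If $g>0$, then $\Gamma$ is discrete and $V_T$ is bounded, so all components are finite. We then set $\Tcl=\infty$.

If $g=0$, let $\Tcl=\inf\{T:|X_T|>0\}$. It is positive, since no two edges of $G_T$ are adjacent for $T\le\min\ell_j$. It is finite by \eqref{eq:kappa2}. By Lemma~\ref{lem:closed}, the range is closed exactly when $T<\Tcl$, and $|X_{\Tcl}|>0$. If $\Tcl$ were not critical, Lemma~\ref{lem:ray} would give an infinite component at an earlier time, contrary to Lemma~\ref{lem:finite}. Finally, apply Lemma~\ref{lem:rank} with $T\uparrow\Tcl$. Rationally independent gaps have $r=M-1$, so no critical time is then smaller than $\Tcl$.
\end{proof}

\subsection{The kernel and the closure of the range}
\begin{proof}[Proof of Theorem~\ref{thm:class}\textup{(iv)}]
If $T>\tau_{\min}$, then $G_T$ contains the translates $C+s$ of a polygon for all $s$ in a short interval. Circulating an arbitrary amount $\psi(s)$ around $C+s$ gives an infinite-dimensional space of flows with zero divergence.

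If $T\le\tau_{\min}$, then $G_T=F_T$ is a forest. For $T<\tau_{\min}\le\Tcl$, its components are finite trees of bounded size. So $\partial$ is injective and has closed range.

Let $T=\tau_{\min}$ and $\partial q=0$, and put $m_j=\int q_j$. Integrating the identities $\sum_jq_j(x\pm z_j)=0$ against $1$ and $x$ gives $\sum_jm_j=\sum_jz_jm_j=0$. It therefore suffices to show that $q=0$ when all $m_j$ vanish.

In that case the primitives $Q_j(t)=\int_0^tq_j$ are continuous, vanish outside $(0,T)$, and satisfy $\partial Q=0$ everywhere. The edges on which $Q\ne0$ form a forest with no vertex of degree one. If $Q\ne0$, Lemma~\ref{lem:count} yields a bi-infinite path on which $|Q|$ is a positive constant. By continuity, its heights stay below some $T'<T\le\Tcl$. This contradicts the finiteness of the components of $G_{T'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}\textup{(v)}]
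The codimension of $\overline{\Rset}$ in $\AT$ is $\dim\ker\nabla-1$. If $g>0$ or $T<\tau_{\max}$, then $\kappa(G_T)>0$ by \eqref{eq:kappa2}. The finite components then fill a set of positive measure, and the functions that are constant on each of them form an infinite-dimensional space.

If $g=0$ and $T\ge\tau_{\max}$, then $X_T=V_T$ almost everywhere, and Lemma~\ref{lem:invariant} bounds the codimension by $M-2$. If moreover $T>\tau_{\max}$, then \eqref{eq:F} holds, and the only zero denominator in \eqref{eq:D} is at $n=0$. For $U\in\AT$, let $\Pi_N$ be the Fourier partial sums of $\Pi_U$. The states $U+\mathcal J(\Pi_N-\Pi_U)$ are reachable and converge to $U$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Three sources]\label{ex:three}
The sum rule gives $\tau_2=2(d-g)$, which is the uniqueness threshold of \cite[Theorem~5.1]{AS}. If $g=0$, the infimum is attained by \eqref{eq:hexagon}. If $g>0$, durations lie in $g\Z$, so the infima \eqref{eq:tau} are attained for any $M$. For three sources, \eqref{eq:F} therefore holds exactly when $T\ge2(d-g)$.
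\end{example}

\begin{example}[Symmetric quadruples and close pairs]\label{ex:pairs}
For four sources with gaps $(a,b,a)$, the edges
\[
(3,0),\quad(4,a),\quad(2,2a+b),\quad(1,a+b)
\]
form a rectangle of duration $d=2a+b$ that ends at source $2$. Its mirror image ends at source $3$. If $a/b\notin\Q$, the sum rule forces $\tau_2=\tau_3=d$. For $T<d$ the range is closed and the controls are unique. For $T\ge d$ the range is dense, not closed, and given by \eqref{eq:F}.

For even $M$, take the alternating gaps $(a,b,a,\dots,b,a)$ with $a/b\notin\Q$. For odd $M\ge5$, append a gap $b/2$ to the configuration of $M-1$ sources. The rectangles, and the hexagon at the last inner source in the odd case, give $\tau_{\max}\le2a+b$. On the other hand, $2d/(M-2)\to b$ as $a\to0$. Hence the infimum of $\tau_{\max}/d$ over incommensurable configurations is exactly $2/(M-2)$.
\end{example}

\begin{example}[Increasing gaps]
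If $\ell_1/\ell_2\notin\Q$ and $\ell_1+\ell_2\le\ell_3\le\dots\le\ell_{M-1}$, then
\[
\tau_2=2(\ell_1+\ell_2),\qquad\tau_j=2\ell_j\quad(3\le j<M).
\]
Indeed, assume this for the first $j\ge3$ sources, and let $T>2\ell_j$. By \eqref{eq:kappa2}, almost all components of their graph are infinite. Add source $j+1$. Every new vertex lies on an edge of type $j+1$, and each such edge is adjacent to an edge of $G_T$ of type $j$. So $\kappa(G_T)$ is still zero, and the new critical time is at most $2\ell_j$. The old critical times cannot increase, while the sum increases by $2\ell_j$. Equality must therefore hold throughout.
\end{example}

\begin{example}[The extreme critical times]\label{ex:ends}
For $M=3$ and $T=\tau_2$, the controls are unique if $g>0$ and non-unique if $g=0$ \cite[Theorem~5.1]{AS}. In the latter case the range is dense.

Density can also fail at $\tau_{\max}$ when $g=0$. Take six sources with gaps $(a,a',b,a,a')$, where $a/a'\notin\Q$ and $b\ge2(a+a')$. Up to two vertices, $G_b$ is the disjoint union of two copies of the three-source graph, so $\kappa(G_b)=0$. Together with \eqref{eq:bounds} and \eqref{eq:kappa2}, this gives $\tau_{\max}=b$. The indicator of one copy is a nonconstant invariant function, so $\mathcal R(b)$ is not dense. By Theorem~\ref{thm:class}(ii), one of the infima \eqref{eq:tau} is not attained here.
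\end{example}

\begin{thebibliography}{99}

\bibitem{AS} K.~Ammari and M.~Sini, \emph{Controllability of the 1D wave equation by point sources: outgoing states, circle rotations and small divisors}, arXiv:2611.33568 (2026).

\bibitem{BJJP} V.~Berth\'e, D.~Jamet, T.~Jolivet and X.~Proven\c cal, \emph{Critical connectedness of thin arithmetical discrete planes}, arXiv:1312.7820.

\bibitem{Browder} F.~E. Browder, \emph{On the iteration of transformations in noncompact minimal dynamical systems}, Proc. Amer. Math. Soc. \textbf{9} (1958), 773--780.

\bibitem{CFMS} Y.~Chitour, S.~Fueyo, G.~Mazanti and M.~Sigalotti, \emph{Hautus--Yamamoto criteria for approximate and exact controllability of linear difference delay equations}, arXiv:2210.13590.

\bibitem{CMS} Y.~Chitour, G.~Mazanti and M.~Sigalotti, \emph{Approximate and exact controllability of linear difference equations}, arXiv:1708.06175.

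\bibitem{Forney} G.~D. Forney, Jr., \emph{Minimal bases of rational vector spaces, with applications to multivariable linear systems}, SIAM J. Control \textbf{13} (1975), 493--520.

\bibitem{Gaboriau} D.~Gaboriau, \emph{G\'en\'erateurs ind\'ependants pour les syst\`emes d'isom\'etries de dimension un}, Ann. Inst. Fourier \textbf{47} (1997), 101--122.

\bibitem{GLP} D.~Gaboriau, G.~Levitt and F.~Paulin, \emph{Pseudogroups of isometries of $\R$ and Rips' theorem on free actions on $\R$-trees}, Israel J. Math. \textbf{87} (1994), 403--428.

\bibitem{Gusmao} P.~Gusm\~ao, \emph{Feuilletages mesur\'es et pseudogroupes d'isom\'etries du cercle}, J. Math. Sci. Univ. Tokyo \textbf{7} (2000), 487--508.

\bibitem{Imanishi} H.~Imanishi, \emph{On codimension one foliations defined by closed one forms with singularities}, J. Math. Kyoto Univ. \textbf{19} (1979), 285--291.

\bibitem{Ismailov} V.~Ismailov, \emph{Notes on ridge functions and neural networks}, arXiv:2005.14125.

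\bibitem{Katok} A.~B. Katok, \emph{Invariant measures of flows on oriented surfaces}, Soviet Math. Dokl. \textbf{14} (1973), 1104--1108.

\bibitem{Levitt} G.~Levitt, \emph{La dynamique des pseudogroupes de rotations}, Invent. Math. \textbf{113} (1993), 633--670.

\bibitem{LPS} R.~Lyons, Y.~Peres and O.~Schramm, \emph{Minimal spanning forests}, Ann. Probab. \textbf{34} (2006), 1665--1692.

\bibitem{Meester} R.~Meester, \emph{An algorithm for calculating critical probabilities and percolation functions in percolation models defined by rotations}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 495--509.

\end{thebibliography}

\end{document}
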